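# METASTABILITY FOR THE THREE-DIMENSIONAL BLUME–CAPEL MODEL. THE EXACT BARRIER AND FOUR KINDS OF CRITICAL DROPLET.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Metropolis dynamics of the Blume–Capel model on a large finite three-dimensional torus at vanishing temperature. The magnetic field $h$ is small and the chemical potential satisfies $0<\lambda<h$. We compute exactly the energy barrier between the configurations $-1$ and $+1$, prove that the rescaled transition time is asymptotically exponential, and find critical droplets through which the transition passes. The critical droplet changes three times as $\lambda/h$ increases, at the limiting values $1-1/\sqrt2$, $(\sqrt5-1)/4$ and $1/2$. The last two changes have no counterpart in the planar model in the same region of parameters.

## Section 1. Introduction.

A system near a first order phase transition leaves a metastable phase by forming a critical nucleus of a more stable one. For lattice dynamics at low temperature, the pathwise approach [CGOV], [MNOS] reduces the computation of the lifetime to a minimax problem for the energy. For the Ising model this problem was solved in [NS] in two dimensions and in [AC], [BC] in three.

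The Blume–Capel model has three phases, so several nuclei compete. Cirillo and Olivieri [CO] treated the square lattice for $0<\lambda<h$. They found a critical droplet of zeroes for $h>2\lambda$, and a square of pluses in a thin frame of zeroes for $h<2\lambda$. Later work dealt with infinite volume [MO], with $\lambda=0$ [CN], [LL], [CNS], [LLM], with $\lambda=h=0$ [K], and with zero boundary conditions [CJS]. Frames without corners appear in [CJS] for $\lambda>h$. All these papers are two-dimensional, and we know of no published solution of the problem of [CO] in three dimensions.

Here we solve it in the whole region $0<\lambda<h$, for small $h$. The barrier is the smaller of two explicit numbers. One is the Ising barrier for a droplet of zeroes. The other is the energy of a box of pluses, coated by one layer of zeroes, with a critical terrace on one face.

Two new effects appear.

* Adding a layer to the coated box is itself a nucleation problem with competing mechanisms. The terrace of pluses may form under a complete extra sheet of zeroes, or together with a terrace of zeroes of its own size.
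* The twelve edges of the coating may be present or absent.

The difficulty is that exact isoperimetry does not apply directly to two nested sets kept apart by a monolayer. We instead rearrange whole paths, using the compressions familiar from discrete isoperimetry [BL]. After a further reduction the energy becomes a sum of one-cell weights. It then splits exactly into the energy of a box and a sum of planar terms.

Section 2 states the results and Section 3 contains the reduction. Section 4 studies the layers of a nearly critical droplet. Sections 5 and 6 bound the barrier from below and from above. The theorems are proved in Section 7 and discussed in Section 8. The Appendix bounds the depth of the other energy wells.

## Section 2. Definitions and results.

Let $\Lambda=(\mathbb Z/L\mathbb Z)^3$. For $\sigma\in\{-1,0,+1\}^\Lambda$ put
$$H(\sigma)=J\sum_{\langle x,y\rangle}(\sigma_x-\sigma_y)^2-\lambda\sum_x\sigma_x^2-h\sum_x\sigma_x+\text{const}.$$
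The constant configurations are $-\underline1,\underline0,+\underline1$. We take $J=1$ and normalize so that $H(-\underline1)=0$. At each step the chain $\sigma_t$ chooses uniformly a site and a different spin value, and accepts the change with probability $e^{-\beta[\Delta H]_+}$. Let $\tau$ be the hitting time of $+\underline1$.

A *path* is a sequence of configurations related by single spin changes, and its *height* is its maximal energy. Let $\Phi(\sigma,\xi)$ be the least height of a path from $\sigma$ to $\xi$. The *stability level* of $\sigma\neq+\underline1$ is
$$V_\sigma=\min\{\Phi(\sigma,\xi):H(\xi)<H(\sigma)\}-H(\sigma).$$

Throughout,
$$p=h-\lambda,\qquad q=h+\lambda,\qquad \theta=\lambda/h,\qquad n=4/h .$$
We identify $\sigma$ with the pair $(A,B)$, where $A=\{\sigma\ge0\}$ and $B=\{\sigma=+1\}$. Let $|\partial S|$ count the bonds leaving $S$, and put $F_u(S)=|\partial S|-u|S|$. If $C$ counts the bonds joining a plus to a minus, then
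$$H(\sigma)=F_p(A)+F_q(B)+2C. \tag{2.1}$$

**Planar barriers.** A *quasi-square* is a rectangle whose sides differ by at most one. If its semi-perimeter is $s$, its planar energy in the field $u$ is
$$g_u(s)=2s-u\lfloor s^2/4\rfloor .$$
This function is concave on the nonnegative integers. Define
$$\gamma_u=2-u+\max_s g_u(s),\qquad \gamma_*=2-q+\max_s\,[g_p(s+1)+g_q(s)], \tag{2.2}$$
and fix maximizers $s_u$ and $s_*$.

**The droplet of zeroes.** Let $e_j$ be the unit vectors. Put $Q_3=(1,1,1)$ and $Q_{k+1}=Q_k+e_{j_k}$, where $j_k$ is the index of a smallest entry of $Q_k$. Write $F_u(c)$ for the value of $F_u$ on a box with sides $c=(c_1,c_2,c_3)$.

We use the following theorem of [AC]. Pass from the box $Q_k$ to the box $Q_{k+1}$ site by site, building the new layer through quasi-squares, one row at a time. Then every set in this sequence has minimal surface for its volume. Consequently, for small $u$,
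$$\Gamma_{\rm Is}(u):=\max_N\min_{S\subset\mathbb Z^3,\,|S|=N}F_u(S)=\gamma_u+\max_kF_u(Q_k).$$
Put $\Gamma_0=\Gamma_{\rm Is}(p)$, and fix a maximizing volume $N_0$.

**The coated droplet.** Write $c+2$ for $c+(2,2,2)$. For $I\subset\{1,2,3\}$ define
$$G_c(I)=\sum_{j\in I}(2-pc_j)-2p\,\mathbf 1_{\{|I|=3\}},$$
$$E(c)=(4-2p)(c_1c_2+c_1c_3+c_2c_3)-2hc_1c_2c_3+8(c_1+c_2+c_3)+4\min_IG_c(I), \tag{2.3}$$
$$\zeta_j(c)=F_p(c+2+e_j)-F_p(c+2),$$
$$W(c,j)=E(c)+\min\{\gamma_*,\ \gamma_q+\zeta_j(c)\}.$$
As we shall see, $E(c)$ is the energy of an optimally coated box and $\zeta_j(c)$ is the cost of an extra sheet of zeroes. Set
$$\Gamma_1=\max_{|k-3n|\le n}W(Q_k,j_k),\qquad \Gamma=\min\{\Gamma_0,\Gamma_1\}, \tag{2.4}$$
and fix a maximizer $k^*$.

**Rearrangement.** Label the points $0,1,-1,2,-2,\dots$ of each coordinate circle by $1,2,3,\dots$. From now on coordinates are these labels. Put $[k]=\{1,\dots,k\}$ and $[c]=[c_1]\times[c_2]\times[c_3]$. Thus $[c]$ is an ordinary box, and $[c+2e_j]$ has one more layer on each side in direction $j$. The box with its six faces covered is
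$$M_c=\textstyle\bigcup_j[c+2e_j].$$

Let $R_j$ sort the spins on each line in direction $j$ into nonincreasing order, and let $R=R_3R_2R_1$. A *diagram* is a finite set of cells which, together with any cell, contains all coordinatewise smaller ones. Sorting in one direction preserves monotonicity in the others, so both sets of $R\sigma$ are diagrams.

**Critical droplets.** A *frame with core $c$* is a pair $(A,[c])$ of least energy among diagrams $A$ with $M_c\subset A\subset[c+2]$. We consider two kinds of terraced droplet with core $c$.

* **Single terrace.** Here $A=[c+2+e_j]$. The set $B$ consists of $[c]$ and, in the plane $x_j=c_j+1$, a quasi-square of semi-perimeter $s_q$ with a unit protuberance.
* **Double terrace.** Start from a frame. Add to $A$, in the plane $x_j=c_j+3$, a quasi-square of semi-perimeter $s_*+1$. Directly under it, in the plane $x_j=c_j+1$, add to $B$ a quasi-square of semi-perimeter $s_*$ with a unit protuberance.

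Let $\mathcal P_0$ consist of the configurations with no pluses whose zeroes form a set of volume $N_0$ and energy $\Gamma_0$. Let $\mathcal P_1$ consist of the $\xi$ such that $H(\xi)=H(R\xi)=\Gamma_1$ and $R\xi$ is a terraced droplet whose core is a permutation of $Q_{k^*}$. Let $\mathcal P$ be the union of those $\mathcal P_i$ for which $\Gamma_i=\Gamma$.

**Theorem 1.** *There is an absolute constant $h_0>0$ such that the following holds for $0<\lambda<h<h_0$ and $L\ge300/h^3$.*

*i) $\Phi(-\underline1,+\underline1)=V_{-\underline1}=\Gamma$, and $V_\sigma<\Gamma$ for every $\sigma\ne\pm\underline1$.*

*ii) For every $\delta>0$,*
$$\lim_{\beta\to\infty}P_{-\underline1}\big(e^{\beta(\Gamma-\delta)}<\tau<e^{\beta(\Gamma+\delta)}\big)=1 .$$
*Moreover $\beta^{-1}\log \mathbb E_{-\underline1}\tau\to\Gamma$, and $\tau/\mathbb E_{-\underline1}\tau$ converges in law to a unit exponential variable.*

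*iii) With probability tending to one, the chain visits $\mathcal P$ between its last visit to $-\underline1$ before $\tau$ and the time $\tau$.*

No arithmetic condition on $h$ or $\lambda$ is needed.

**Theorem 2.** *Uniformly in $\theta\in(0,1)$,*
$$\Gamma_0=\frac{32}{p^2}+\frac4p+O(1),\qquad 
\Gamma_1=\frac{64}{h^2}+\frac1h\Big(96\,\theta+\min\Big\{8,\ 16\theta+\frac4{1+\theta}\Big\}\Big)+O(1). \tag{2.5}$$
*For fixed $\theta$ and all sufficiently small $h$, the configurations of $\mathcal P$ have the following form after rearrangement.*

| Range of $\theta=\lambda/h$ | Critical droplet |
|---|---|
| $0<\theta<1-1/\sqrt2$ | zeroes only |
| $1-1/\sqrt2<\theta<(\sqrt5-1)/4$ | single terrace |
| $(\sqrt5-1)/4<\theta<1/2$ | double terrace on the full frame, $A=[c+2]$ |
| $1/2<\theta<1$ | double terrace on the frame without edges, $A=M_c$ |

## Section 3. Reduction to coated diagrams.

Call a pair of diagrams $(A,B)$ *coated* if $B+2e_j\subset A$ for $j=1,2,3$. Such a pair has $C=0$. Let $\nu(x)$ be the number of coordinates of $x$ equal to $1$, and let $\pi_j$ be the projection along direction $j$. A diagram which does not wind around the torus satisfies
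$$|\partial S|=2\sum_j|\pi_jS|=2\sum_{x\in S}\nu(x).$$
Hence, for a coated pair,
$$H(A,B)=\sum_{x\in A}(2\nu(x)-p)+\sum_{x\in B}(2\nu(x)-q). \tag{3.1}$$
We call the summands the *weights* of the $A$-cells and $B$-cells.

**Lemma 3.1.** *Let $\omega$ be a path from $-\underline1$ along which $|A|<L$. There is a path of coated pairs from $-\underline1$, adding or removing one cell at each step, with these properties:*

* *it runs through the same successive values of $|A|$ as $\omega$;*
* *its height is at most that of $\omega$;*
* *any of its members whose energy equals the height of $\omega$ is $R\xi$ for some $\xi\in\omega$ of the same energy.*

*Proof.* As a function of one spin, $H$ is quadratic with leading coefficient $6-\lambda>0$. So we may split each flip between $-1$ and $+1$ by inserting the value $0$. The inserted configuration has strictly lower energy than one of its neighbours.

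Next we show $H(R_j\sigma)\le H(\sigma)$. By the rearrangement inequality, the interaction between two parallel lines is least when they are similarly ordered. Within a line containing both signs and $z$ zeroes, two arcs join a given plus to a given minus. Each costs at least $2$, and at least $4$ if it contains no zero. The line therefore costs at least $4+2(2-z)_+$, which is its cost after sorting. Any other nonconstant line costs at least $2$, and exactly $2$ after sorting.

The map $R$ preserves the order and the sum of the spins. It therefore sends a step changing one spin by one to a step of the same kind. We obtain a path of pairs of diagrams.

For such a pair put $B^\circ=\{x\in B:x+2e_j\in A\text{ for all }j\}$. This is a diagram. A line with $a$ cells in $A$ and $b\ge1$ cells in $B$ contains $(2-a+b)_+$ plus–minus bonds. Hence $|B\setminus B^\circ|\le C$. Surface is monotone under inclusion of diagrams, so
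$$H(A,B^\circ)\le H(A,B)-(2-q)C .$$
Replace each pair by $(A,B^\circ)$. If this changes the pair, it strictly lowers the energy.

A step which changes $B$ changes $B^\circ$ by at most one cell. A step which adds $x$ to $A$ may add to $B^\circ$ several cells of the form $x-2e_j$. In that case add $x$ first, and then these cells one by one.

* If $\nu(x)=0$, the intermediate energies are at most $F_p(A)-p+F_q(B)+qC<H(A,B)$.
* If $\nu(x)\ge1$, each cell $x-2e_j$ has positive weight. The intermediate energies are then strictly below the final one.

Removals from $A$ are treated by time reversal. $\square$

**Lemma 3.2.** *A frame with core $c$ has energy $E(c)$. There are frames $K_3\subset K_4\subset\cdots$ with cores $Q_3,Q_4,\dots$.*

*Proof.* We have $|M_c|=c_1c_2c_3+2\sum_{i<j}c_ic_j$ and $|\pi_3M_c|=c_1c_2+2c_1+2c_2$. So $H(M_c,[c])$ equals the first three terms of (2.3).

The set $[c+2]\setminus M_c$ consists of four edge rows in each direction and eight corner cells. A nonempty row in direction $j$ has weight at least $2-pc_j$, and a corner has weight $-p$. Suppose that $r_j$ rows in direction $j$ are nonempty. A corner needs a row in each direction, and a row supports two corners, so at most $2\min_jr_j$ corners are present. The additional energy is thus at least
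$$\sum_{i=1}^4G_c(\{j:r_j\ge i\})\ge4\min_IG_c(I).$$
Equality holds for $A=M_c\cup\bigcup_{j\in I}[c+2-2e_j]$ with $I$ a minimizer, the corners being added if $|I|=3$.

This set increases with $c$ and $I$. Let $c\le c'$, and let $I,I'$ minimize $G_c,G_{c'}$. Then
$$G_{c'}(I\cup I')-G_{c'}(I')\le G_{c'}(I)-G_{c'}(I\cap I')\le G_c(I)-G_c(I\cap I')\le0 .$$
So the minimizers can be chosen increasing along $Q_k$. $\square$

**Lemma 3.3.** *The estimates (2.5) hold, $k^*=3n+O(1)$, and $N_0=(4/p)^3+O(p^{-2})$.*

*Proof.* From $g_u(s+1)-g_u(s)=2-u\lfloor(s+1)/2\rfloor$ we get
$$s_u=4/u+O(1),\quad \gamma_u=4/u+O(1),\quad s_*=n+O(1),\quad \gamma_*=2n+O(1). \tag{3.2}$$
Note that $4/p=n/(1-\theta)$ and $4/q=n/(1+\theta)$.

Put $l=k/3$. Then $F_p(Q_k)=6l^2-pl^3+O(1+pl)$, which gives the claims on $\Gamma_0$ and $N_0$. Likewise, for $k\le6n$,
$$E(Q_k)=\varphi(l)+O(1),\qquad \varphi(l)=(12-6p)l^2-2hl^3+24l .$$
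Here $\varphi(n)=4n^2+24\theta n$, $\varphi'(n)=O(1)$, and $\varphi''\le-8$ for $l\ge2n/3$. Finally
$$\zeta_3(c)=2(c_1+c_2+4)-p(c_1+2)(c_2+2),$$
so for $c_i=O(n)$
$$\gamma_q+\zeta_j(c)=\Big(4\theta+\frac1{1+\theta}\Big)n+O\big(1+\max_i|c_i-n|\big). \tag{3.3}$$
The claims on $k^*$ and $\Gamma_1$ follow. $\square$

In particular, for small $h$ we have $\Gamma_0<\Gamma_1$ if $\theta<1/4$, and $\Gamma_1<\Gamma_0$ if $\theta>3/8$.

## Section 4. Subcritical and supercritical layers.

We choose first a small absolute constant $\eta$, then a small $\varepsilon$, and then $h_0$.

Put $N=N_0$ if $\theta\le3/8$, and $N=\lceil(1.6n)^3\rceil$ otherwise. In both cases $N<L$. The Loomis–Whitney inequality $|S|^2\le\prod_j|\pi_jS|$ [LW] gives $|\partial S|\ge6|S|^{2/3}$. Thus a coated pair with $|A|=(rn)^3$ and $|B|=(\rho n)^3$ satisfies
$$H/n^2\ge\psi(r)+6\rho^2-4(1+\theta)\rho^3,\qquad \psi(r)=6r^2-4(1-\theta)r^3. \tag{4.1}$$
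The function $\psi$ increases up to $1/(1-\theta)$. If $|A|\le N$, then $\rho\le r\le\min\{1/(1-\theta),1.6\}+o(1)$.

For the rest of this section assume $\theta\ge1/4$. Call a coated pair *near-critical* if
$$H\le\Gamma_1,\qquad |A|\le N,\qquad \big||B|-n^3\big|\le2\varepsilon n^3 .$$
For a planar diagram $D$, let $s(D)$ be its width plus its height, and put $f_u(D)=2s(D)-u|D|$. This is its total weight in the field $u$ when it lies in a plane $x_j=z\ge2$.

**Lemma 4.1.** *As $\varepsilon,h\to0$, uniformly over near-critical pairs, $|\partial A|=(6+o(1))n^2$ and $B$ contains a cube $[\ell]^3$ with $\ell=(1+o(1))n$.*

*Proof.* The right side of (4.1) equals $4$ at $r=\rho=1$, while $\Gamma_1=(4+o(1))n^2$. Since $\psi'\ge1$ on $[0.9,1.2]$, we get $r=1+o(1)$. Both $|\partial A|$ and $|\partial B|$ must then be $(6+o(1))n^2$. The numbers $\alpha_j=|\pi_jB|$ have sum $(3+o(1))n^2$ and product at least $|B|^2$. So each is $(1+o(1))n^2$.

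Let $\ell$ be maximal with $(\ell,\ell,\ell)\in B$. Let $B^i$ be the diagram of the cells $x$ with $x+(i,i,i)\in B$. Then $B^\ell$ is empty, and
$$|B^i|-|B^{i+1}|\le\sum_j|\pi_jB^i| .$$
For $i<\ell$ and $D=\pi_jB^i$, the diagram $\pi_jB$ contains $D+(i,i)$. Hence
$$\alpha_j\ge|D|+i\,s(D)+i^2\ge(\sqrt{|D|}+i)^2 .$$
It follows that
$$|B|\le\sum_j\sum_{i=0}^{\ell-1}(\sqrt{\alpha_j}-i)^2=n^3-(n-\ell)^3+o(n^3).$$
Together with $\ell^3\le|B|$, this proves the claim. $\square$

We now attach a box to each near-critical pair. Put $m=\lfloor0.9n\rfloor$. The *level* $(j,z)$ consists of the layer $B\cap\{x_j=z\}$ and its *cover* $A\cap\{x_j=z+2\}$, both viewed as planar diagrams. Let $s$ and $S$ be the semi-perimeters of their intersections with the *window* $[m]^2$. Then $s\le S$, and both are nonincreasing in $z$. Call a level

* *wet* if $\theta\le3/8$ and $S>s_p$;
* *supercritical* if $s>s_*$, or if it is wet and $s>s_q$.

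Let $c_j$ be the number of supercritical levels in direction $j$. Let $a_j-2$ be the number of levels in direction $j$ which are wet or supercritical. We call $c$ the *core* of the pair. Note that $a\ge c+2$, with equality if $\theta>3/8$.

For small $\varepsilon$ and $h$, Lemma 4.1 gives
$$[m+2]^3\subset B,\qquad |\pi_jA|\le(1+\eta)n^2,\qquad (1-\eta)n\le c_j\le a_j\le(1+\eta)n. \tag{4.2}$$
For the last inequality, each layer of $A$ up to height $a_j$ has semi-perimeter at least $s_q\ge n/2-O(1)$. Therefore $|\partial A|\ge6\ell^2+2s_q(a_j-\ell)$.

Split $H=H_{\rm in}+H_{\rm out}$, where $H_{\rm in}$ is the energy of the *inner pair* $(A\cap[a],B\cap[c])$. Put $\kappa=h/100$.

**Proposition 4.2.** *We have $H_{\rm in}\ge E(c)+\kappa|[c]\setminus B|$, and $H_{\rm in}=E(c)$ only if the inner pair is a frame. If $a_j\ge c_j+3$, then $H_{\rm in}\ge E(c)+\zeta_j(c)$, with equality only if the inner pair is $([c+2+e_j],[c])$.*

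*Proof.* Enlarge the inner pair to $([a],[c])$ if $\theta\le3/8$, and to $((A\cap[a])\cup M_c,[c])$ otherwise. Call the added cells *missing*. Weigh the missing $B$-cells with $q'=q-\kappa$ in place of $q$. We claim that the missing cells, if there are any, have negative total weight.

We group them by the number of their coordinates which exceed $m$. By (4.2) this number is at least one.

*One coordinate.* These cells lie in windows. Completing a planar diagram of semi-perimeter $s$ to $[m]^2$, in the field $u$, costs at most
$$d_u(s)=(2m-s)\big(2-u(2m+s)/4\big).$$
This is a convex function of $s$. A supercritical level has $s_q\le s\le S\le2m$, so its cost is at most
$$d_p(S)+d_{q'}(s)\le\max\{d_p(s)+d_{q'}(s),\ d_{q'}(s)\}.$$
Here $2m+s\ge2.3n-O(1)$, $(p+q')n=7.96$ and $q'n\ge4.96$. Both terms of the maximum are therefore negative if $s<2m$. If $s=2m$, all missing cells of the level have $\nu=0$, and so negative weight.

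For a level which is wet but not supercritical, only the cover is completed. Now $p(2m+S)\ge4.5+4-o(1)>8$, so $d_p(S)<0$ if $S<2m$. If $S=2m$, the missing cells again have $\nu=0$.

*Two coordinates.* These cells lie in rows such as $\{(x,y)\}\times[m]$, with $x,y>m$. A partly missing row has negative weight. A wholly missing $B$-row has weight $2-q'm<0$. A wholly missing $A$-row has weight $2-pm$, which is negative if $\theta\le3/8$.

If $\theta>3/8$, consider a wholly missing $A$-row at $(x,y)$. It lies in $M_c$, and $\max\{x,y\}>m+2$ by (4.2). Assign it to the $B$-row at $(x-2,y)$ if $x>m+2$ and $y\le c_2$. Otherwise assign it to the $B$-row at $(x,y-2)$.

In either case that row lies in $[c]$ and has two coordinates exceeding $m$. It is wholly missing because the pair is coated. Each $B$-row receives at most two $A$-rows. Since $(q'+2p)n\ge7.96$, the weight of such a group is at most
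$$\max\{2-q'm,\ 6-(q'+2p)m\}<0.$$

*Three coordinates.* These cells have $\nu=0$. The claim is proved.

Thus $H_{\rm in}$ is at least the energy of the enlarged pair plus $\kappa|[c]\setminus B|$, and strictly more if any cell is missing. For $\theta>3/8$, Lemma 3.2 finishes the proof. For $\theta\le3/8$, the enlarged pair has energy $F_p(a)+F_q(c)$. In the range (4.2), increasing a side by one raises $F_p$ by $(4\theta+O(\eta))n>0$. Since $F_p(c+2)+F_q(c)\ge E(c)$, the assertions follow. $\square$

We distribute the remaining cells among the levels. Assign $x\in B\setminus[c]$ to the level $(j,x_j)$, where $j$ is the largest index with $x_j>c_j$. Assign $x\in A\setminus[a]$ to $(j,x_j-2)$, where $j$ is the largest index with $x_j>a_j$.

A level which is not supercritical receives a planar diagram $D^+$ of $B$-cells. Unless it is wet, it also receives a planar diagram $D^0$ of $A$-cells. Inside the window these coincide with the layer and its cover. By (3.1), $H_{\rm out}$ is the sum over these levels of $f_q(D^+)+f_p(D^0)$, where $D^0=\emptyset$ for wet levels.

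**Proposition 4.3.** *Consider a level which is not supercritical.*

*a) $f_u(D^+)\ge g_u(s)$ for $u=q$ and $u=q+\kappa$.*

*b) If it is not wet and $\theta\le3/8$, then $f_p(D^0)\ge g_p(S)$.*

*c) If it is not wet, then $f_p(D^0)\ge g_p(s')$ for $0\le s'\le\min\{S,s_*+1\}$.*

*In each case equality requires a quasi-square, possibly empty, of the indicated semi-perimeter. A level which receives any cell has positive weight, and $H_{\rm out}\ge\kappa|B\setminus[c]|$.*

*Proof.* Let $D$ be a planar diagram whose part in the window has semi-perimeter $v<m+\min\{m,2/u\}$. If its width exceeds $m$, its height is $v-m<2/u$. Every column outside the window then has positive weight. The same holds with rows and columns exchanged. Thus $f_u(D)\ge g_u(v)$, with equality only for a quasi-square. By (3.2) this applies to $s\le s_*$, and to $S\le s_p$ when $\theta\le3/8$. This proves a) and b).

For c), note that $g_p(s')\le(1+\theta)n+O(1)$. If $\theta\le3/8$, then $g_p(s_p)=n/(1-\theta)+O(1)$ exceeds this bound by at least $n/12-O(1)$. Concavity gives $g_p(S)>g_p(s')$ for $s'<S\le s_p$, and b) applies.

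If $\theta>3/8$, we have $4\theta-(1+\theta)>1/8$. When $s(D^0)\le2n$, use $f_p(D^0)\ge g_p(s(D^0))$ and the same concavity argument, with $g_p(\lfloor2n\rfloor)=4\theta n+O(1)$. When $s(D^0)>2n$, (4.2) gives
$$f_p(D^0)\ge4n-p(1+\eta)n^2\ge(4\theta-4\eta)n>g_p(s').$$

Finally, weigh the $B$-cells with $q+\kappa$. A wet level has $s\le s_q$ and weight at least $g_{q+\kappa}(s)$. Any other level has $s\le s_*$ and weight at least $g_p(s)+g_{q+\kappa}(s)$. Both bounds are positive for $s>0$. If $s=0$, then $D^+$ is empty, and c) shows that a nonempty $D^0$ has positive weight. $\square$

The two propositions give
$$H\ge E(c)+\kappa\,|B\,\triangle\,[c]| . \tag{4.3}$$

**Proposition 4.4.** *The cores of two near-critical pairs $\sigma,\sigma'$ which differ by one cell are equal or differ by a unit vector. If they are $c$ and $c+e_j$ respectively, then $H(\sigma')\ge W(c,j)$. Equality is possible only if $\sigma'$ is a terraced droplet with core $c$.*

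*Proof.* The cell lies outside $[m]^3$, so it belongs to the window of at most one level. This proves the first statement.

If the core increases, the cell is added and the level $(j,c_j+1)$ becomes supercritical. The cell raises $s$ or $S$ by one, so it has $\nu=1$. We apply Propositions 4.2 and 4.3 to $\sigma$ and add the weight of the new cell. There are three cases.

*Case 1: a $B$-cell is added to a level which is not wet.* Then $s=s_*$ and $S\ge s_*+1$ in $\sigma$. Hence
$$H(\sigma')\ge E(c)+g_p(s_*+1)+g_q(s_*)+2-q=E(c)+\gamma_* .$$
Equality requires that the inner pair is a frame, that $D^0$ and $D^+$ are quasi-squares, and that all other levels are empty. So $\sigma'$ is a double terrace.

*Case 2: a $B$-cell is added to a wet level.* Then $s=s_q$ and $a_j\ge c_j+3$. Hence
$$H(\sigma')\ge E(c)+\zeta_j(c)+\gamma_q .$$
In the same way, equality forces a single terrace.

*Case 3: an $A$-cell makes the level wet.* Then $S=s_p$ and $s_q<s\le s_*$. Since $g_q$ is nonincreasing beyond $s_q$,
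$$H(\sigma')-E(c)\ge\gamma_p+g_q(s_*)=\Big(\frac1{1-\theta}+1-\theta\Big)n+O(1)\ge\frac{25}{12}n-O(1)>\gamma_* .\qquad\square$$

## Section 5. Comparison between saddles and the lower bound.

In the next two lemmas $\theta\ge1/4$, and $c$ is the core of a near-critical pair.

**Lemma 5.1.** *If $c_1+c_2+c_3=k$, then $W(c,j)\ge W(Q_k,j_k)$. The inequality is strict unless $c$ is a permutation of $Q_k$.*

*Proof.* Suppose that $c_2\ge c_1+2$, and pass to $(c_1+1,c_2-1,c_3)$. The polynomial part of (2.3) changes by
$$(c_2-c_1-1)(4-2p-2hc_3)\le-4+8\eta,$$
and the last term changes by at most $4p$.

If $\theta>3/8$, the minimum in $W$ equals $\gamma_*$ throughout the range (4.2), by (3.3). If $\theta\le3/8$, lengthening one side of the face changes $\zeta_j$ by $-2+4\theta+O(\eta)$, which lies in $(-1.1,-0.4)$. The minimum in $W$ then changes by at most $2.2$. In both cases $W$ strictly decreases.

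Repeating such moves leads to a permutation of $Q_k$. Since $\zeta_j$ decreases with the sides of the face when $\theta\le3/8$, the direction of a shortest side is optimal. $\square$

**Lemma 5.2.** *Put $y=(c_1+c_2+c_3)/n-3$. Then*
$$\big||B|/n^3-1-y\big|\le|y|/2+O(1/n).$$

*Proof.* Write $c_j=n(1+x_j)$, so that $|x_j|\le\eta$ and $y=x_1+x_2+x_3$. Expanding (2.3),
$$E(c)=n^2\big(4-2y^2+2|x|^2-8x_1x_2x_3\big)+O(n).$$
Since $H\le\Gamma_1=4n^2+O(n)$, inequality (4.3) yields
$$|x|^2+0.04\,|B\triangle[c]|/n^3\le2y^2+O(1/n).$$
Also $c_1c_2c_3/n^3=1+y+O(|x|^2)$. Hence $|B|/n^3=1+y+O(y^2+1/n)$, with absolute constants. As $|y|\le3\eta$, the claim holds for small $\eta$. $\square$

**Proposition 5.3.** *For all $\theta\in(0,1)$, every path from $-\underline1$ to $+\underline1$ of height at most $\Gamma$ meets $\mathcal P$.*

*Proof.* Stop the path when $|A|$ first equals $N$, and consider the coated path of Lemma 3.1.

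*Case 1: $|B|$ stays below $(1+\varepsilon)n^3$.* If $\theta>3/8$, then (4.1) at the last pair gives
$$H/n^2\ge16.384\,\theta-1.024+\min\{0,2-4\theta\}-O(\varepsilon)-o(1)>5 .$$
This contradicts $H\le\Gamma_1$. So $\theta\le3/8$, and the last pair has $F_p(A)\ge\Gamma_0$. Moreover
$$F_q(B)\ge|B|^{2/3}\big(6-5.5(1+\varepsilon)\big),$$
which is positive unless $B$ is empty. Hence $B$ is empty and $H=\Gamma_0=\Gamma$. By the last property in Lemma 3.1, the original path meets $\mathcal P_0$.

*Case 2: $|B|$ reaches $(1+\varepsilon)n^3$.* If $\theta<1/4$, apply (4.1) at a time when $|B|=\lceil n^3\rceil$. It gives $H\ge(4-o(1))n^2$, whereas $\Gamma_0\le(32/9+o(1))n^2$. So $\theta\ge1/4$.

Take a stretch of near-critical pairs leading from $|B|=\lfloor(1-\varepsilon)n^3\rfloor$ to $|B|=\lceil(1+\varepsilon)n^3\rceil$. By Lemma 5.2, $y\le-\varepsilon/2$ at its start and $y\ge\varepsilon/2$ at its end. Since $k^*=3n+O(1)$, some step raises $c_1+c_2+c_3$ from $k^*$ to $k^*+1$.

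By Proposition 4.4 and Lemma 5.1, the pair reached in this step satisfies
$$\Gamma\ge H\ge W(c,j)\ge\Gamma_1 .$$
Equality holds throughout. The pair is therefore a terraced droplet whose core is a permutation of $Q_{k^*}$. By Lemma 3.1, the original path meets $\mathcal P_1$. $\square$

## Section 6. Construction of an optimal path.

Call a path *increasing* if each step raises one spin by one.

**Proposition 6.1.** *There is an increasing path from $-\underline1$, of height at most $\Gamma$, which ends at negative energy.*

*Proof.* If $\Gamma=\Gamma_0$, then $\theta\le3/8$. Grow zeroes along the sequence of [AC] until they form a cube of side $\lfloor6/p\rfloor+1<L$.

Otherwise $\theta\ge1/4$, and we pass through the frames $K_k$ of Lemma 3.2 for $k\le6n$. Any two nested coated pairs can be joined by an increasing path of coated pairs, adding first the $A$-cells and then the $B$-cells. By (3.1), the energy on this path exceeds its initial value by at most the total increase of $|\partial A|+|\partial B|$. This increase is $O(1)$ from $-\underline1$ to $K_3$, and $O(n)$ from $K_k$ to $K_{k+1}$.

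With $l=k/3$,
$$E(Q_k)=4n^2-4(l-n)^2(1+2l/n)+O(n).$$
So the last frame has negative energy, and the steps with $|k-3n|>\eta n$ stay below $\Gamma_1$.

Now let $|k-3n|\le\eta n$ and $c=Q_k$. Relabel the axes so that $j_k=3$. It suffices to join $K_k$ to $K_{k+1}$ with height at most $W(c,3)$. Energies below are measured from $E(c)$.

*Case 1: $\gamma_*\le\gamma_q+\zeta_3(c)$.* Grow equal quasi-squares in $A$ at height $c_3+3$ and in $B$ at height $c_3+1$, up to the side $\ell=\min\{c_1,c_2\}-2$. Add each new row first to $A$ and then to $B$. All these pairs are coated. The first cells cost $O(1)$. In passing from semi-perimeter $s$ to $s+1$, the two energy peaks are
$$g_p(s)+g_q(s)+2-p\qquad\text{and}\qquad g_p(s+1)+g_q(s)+2-q .$$
The second is at most $\gamma_*$ by definition.

For $s\le1.2n$, the first minus the second equals $-2+p\lfloor(s+1)/2\rfloor+q-p$. This is negative because $pn\le3$. For $s>1.2n$, the first is at most
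$$4s-hs^2/2+O(1)\le1.92n+O(1)<\gamma_* .$$

The completed squares have energy $8\ell-2h\ell^2=O(\eta)n$. From there to $K_{k+1}$ each projection gains only $O(1)$ cells. So the rest of the step also stays below $\gamma_*$.

*Case 2: $\gamma_q+\zeta_3(c)<\gamma_*$.* By (3.3), $\theta\le3/8$. Then $2-pc_j<0$ for all $j$, and the frames are full. Add the whole layer of $A$ at height $c_3+3$ through quasi-squares. The peak is at most $\gamma_p\le1.6n+O(1)$, whereas $\gamma_q+\zeta_3(c)\ge(1.8-O(\eta))n$. Then add the layer of $B$ at height $c_3+1$ in the same way. The peak is at most $\zeta_3(c)+\gamma_q$, and the endpoint is $K_{k+1}$. $\square$

## Section 7. Proof of the theorems.

*Proof of Theorem 1.* By Proposition 6.1, $V_{-\underline1}\le\Gamma$. Proposition A.1 with $b=-1$ gives $V_\sigma<\Gamma$ for every other configuration containing a minus.

The sequence of [AC], made of pluses in $\underline0$, is an increasing path which rises by $\Gamma_{\rm Is}(q)$ and ends below $H(\underline0)$. The function $\Gamma_{\rm Is}$ is strictly decreasing. Hence $\Gamma_{\rm Is}(q)<\Gamma_0$, and also $\Gamma_{\rm Is}(q)\le2n^2+O(n)<\Gamma_1$. Thus $V_{\underline0}<\Gamma$. Proposition A.1 with $b=0$ gives the same bound for all remaining $\sigma\neq+\underline1$.

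Descending repeatedly to lower energies, we reach the unique ground state $+\underline1$ from $-\underline1$ with height at most $\Gamma$. If $V_{-\underline1}<\Gamma$, this height would be less than $\Gamma$. Proposition 5.3 excludes any such path, because $H=\Gamma$ on $\mathcal P$. This proves i).

For ii) we use [MNOS, Theorems 3.1, 4.1, 4.9 and 4.15]. Consider a finite Metropolis chain with a unique ground state, in which one other state has stability level $\Gamma$ and all the rest have smaller stability level. These theorems say that the hitting time of the ground state from that state has the three properties listed in ii). By i), they apply here.

For iii), choose $\delta>0$ such that no energy lies in $(\Gamma,\Gamma+2\delta)$. Reversibility gives $P_{-\underline1}(\sigma_t=\xi)\le e^{-\beta H(\xi)}$. So the probability of exceeding the energy $\Gamma$ before time $e^{\beta(\Gamma+\delta)}$ is at most $3^{|\Lambda|}e^{-\beta\delta}$. By ii), with probability tending to one the trajectory up to $\tau$ has height at most $\Gamma$. Proposition 5.3 applies to its last excursion from $-\underline1$. $\square$

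*Proof of Theorem 2.* The expansions are those of Lemma 3.3. Their leading terms agree when $(1-\theta)^2=1/2$, which gives the first threshold.

Beyond it, $\mathcal P=\mathcal P_1$ and the core has sides $n+O(1)$. A double terrace has energy $E(c)+\gamma_*$. A single terrace has energy at least $E(c)+\gamma_q+\zeta_j(c)$. By (3.2) and (3.3), only the single terrace can have energy $\Gamma_1$ when $4\theta+1/(1+\theta)<2$. Only the double terrace can when the inequality is reversed. Equality means $4\theta^2+2\theta-1=0$, that is $\theta=(\sqrt5-1)/4$.

Finally, a complete edge row of the coating has weight $2-pc_j=4\theta-2+O(h)$, while all the corners together weigh $-8p$. So the only frame is the full one if $\theta<1/2$, and the one with $A=M_c$ if $\theta>1/2$. $\square$

## Section 8. Conclusions.

Theorem 1 carries the lifetime and critical droplet theorem of [CO] to three dimensions, and adds the exponential law. Formula (2.4) is exact also near the three thresholds, where different droplets compete at order one.

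Direct nucleation of the plus phase wins as soon as $\lambda/h$ exceeds about $0.293$, against $1/2$ in the plane. In the planar model, a nearly critical frame grows by adding a whole side of zeroes and then a side of pluses. In three dimensions the analogous saddle, the single terrace, survives only up to $\lambda/h\approx0.309$. The three changes of droplet affect the barrier at the orders $h^{-2}$, $h^{-1}$ and $1$ respectively.

The set $\mathcal P_1$ is described through rearrangement, and we have not listed all its elements. Some of their properties follow at once. The map $R$ increases neither $|\partial A|$ nor $|\partial B|$. By (2.1), each element of $\mathcal P_1$ therefore has no plus–minus bond, and has the same volumes and surfaces as the corresponding terraced droplet.

We have not computed $h_0$ or the prefactor of the mean time. Nor have we extended the description in [CO] of the whole tube of typical trajectories.

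## Appendix.

The argument below superposes a reference path on a given configuration, as is done for the Ising model in [BH, Chapter 17] and [J]. There the reference path minimizes the energy at each volume. We replace that property by taking a shortest path and uncrossing, in the spirit of [BS]. We use the ferromagnetic inequality
$$H(\sigma\vee\xi)+H(\sigma\wedge\xi)\le H(\sigma)+H(\xi), \tag{A.1}$$
where $\vee$ and $\wedge$ are the sitewise maximum and minimum.

**Proposition A.1.** *Let $b\in\{-1,0\}$ and $U=H-H(\underline b)$. Suppose that some increasing path of positive length starts at $\underline b$, has $U\le g$ throughout, and ends with $U\le0$. Then $V_\sigma<g$ for every nonconstant $\sigma$ whose smallest spin is $b$.*

*Proof.* Take a shortest such path $\omega_0,\dots,\omega_k$. We claim that, for $\xi\ge\underline b$ with $\xi\ne\underline b$,
$$U(\xi)>0\ \text{ if }\xi\le\omega_{k-1},\qquad U(\xi)>U(\omega_k)\ \text{ if }\xi\le\omega_k,\ \xi\ne\omega_k. \tag{A.2}$$
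Suppose not. Then, for $i=k-1$ or $i=k$, the function $U$ has a minimizer $\xi$ on $\{\underline b\le\cdot\le\omega_i\}$ different from $\underline b$ and $\omega_k$. It satisfies $U(\xi)\le0$. For $r\le i$, (A.1) gives
$$U(\omega_r\wedge\xi)\le U(\omega_r)+U(\xi)-U(\omega_r\vee\xi)\le U(\omega_r).$$
After deleting repetitions, $(\omega_r\wedge\xi)_{r\le i}$ is a shorter path of the required kind. This contradiction proves (A.2).

The site $x$ raised first has a neighbour $y$ with $\omega_k(y)>b$. Otherwise, resetting the spin of $\omega_k$ at $x$ to $b$ would lower the energy by at least $6-2h$. This would contradict (A.2) together with $U(\omega_k)\le0$.

Since $\sigma$ is nonconstant, we can move the path by a lattice symmetry so that $\sigma(x)>b$ and $\sigma(y)=b$. Then $\sigma\wedge\omega_i\neq\underline b$ for $i\ge1$, and $\sigma\wedge\omega_k\ne\omega_k$. By (A.1),
$$H(\sigma\vee\omega_i)-H(\sigma)\le U(\omega_i)-U(\sigma\wedge\omega_i).$$
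By (A.2), the right side is less than $g$ for $1\le i<k$, and negative for $i=k$. Also $g\ge U(\omega_1)>0$. The path $(\sigma\vee\omega_i)_i$ therefore shows that $V_\sigma<g$. $\square$

## References.

[AC] L. Alonso, R. Cerf, "The three dimensional polyominoes of minimal area", Electron. J. Combin. **3**, R27 (1996).

[BC] G. Ben Arous, R. Cerf, "Metastability of the three dimensional Ising model on a torus at very low temperatures", Electron. J. Probab. **1**, no. 10 (1996).

[BH] A. Bovier, F. den Hollander, *Metastability: A Potential-Theoretic Approach*, Springer (2015).

[BL] B. Bollobás, I. Leader, "Edge-isoperimetric inequalities in the grid", Combinatorica **11**, 299–314 (1991).

[BS] D. Bienstock, P. Seymour, "Monotonicity in graph searching", J. Algorithms **12**, 239–245 (1991).

[CGOV] M. Cassandro, A. Galves, E. Olivieri, M. E. Vares, "Metastable behavior of stochastic dynamics: a pathwise approach", J. Stat. Phys. **35**, 603–634 (1984).

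[CJS] E. N. M. Cirillo, V. Jacquier, C. Spitoni, "Homogeneous and heterogeneous nucleation in the three-state Blume–Capel model", arXiv:2305.17049.

[CN] E. N. M. Cirillo, F. R. Nardi, "Relaxation height in energy landscapes: an application to multiple metastable states", arXiv:1205.5647.

[CNS] E. N. M. Cirillo, F. R. Nardi, C. Spitoni, "Sum of exit times in a series of two metastable states", Eur. Phys. J. Special Topics **226**, 2421–2438 (2017).

[CO] E. N. M. Cirillo, E. Olivieri, "Metastability and nucleation for the Blume–Capel model. Different mechanisms of transition", J. Stat. Phys. **83**, 473–554 (1996).

[J] O. Jovanovski, "Metastability for the Ising model on the hypercube", arXiv:1508.07769.

[K] S. Kim, "Metastability of Blume–Capel model with zero chemical potential and zero external field", arXiv:2103.11533.

[LL] C. Landim, P. Lemire, "Metastability of the two-dimensional Blume–Capel model with zero chemical potential and small magnetic field", arXiv:1512.09286.

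[LLM] C. Landim, P. Lemire, M. Mourragui, "Metastability of the two-dimensional Blume–Capel model with zero chemical potential and small magnetic field on a large torus", arXiv:1806.07631.

[LW] L. H. Loomis, H. Whitney, "An inequality related to the isoperimetric inequality", Bull. Amer. Math. Soc. **55**, 961–962 (1949).

[MNOS] F. Manzo, F. R. Nardi, E. Olivieri, E. Scoppola, "On the essential features of metastability: tunnelling time and critical configurations", J. Stat. Phys. **115**, 591–642 (2004).

[MO] F. Manzo, E. Olivieri, "Dynamical Blume–Capel model: competing metastable states at infinite volume", J. Stat. Phys. **104**, 1029–1090 (2001).

[NS] E. J. Neves, R. H. Schonmann, "Critical droplets and metastability for a Glauber dynamics at very low temperatures", Comm. Math. Phys. **137**, 209–230 (1991).
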